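# Mutation of ice quivers with potential at arbitrary silting objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu proved that mutation of an ice quiver with potential induces a derived equivalence of relative Ginzburg algebras. His vertex must lie on no loop or 2-cycle, and must be unfrozen, a frozen source or a frozen sink. We prove, over any field, that every compatible pair of silting objects for the relative Ginzburg algebra and its boundary is realized by an ice quiver with potential. The new potential is computed from an explicit supertrace. This gives a mutation rule at vertices with loops and at sets of vertices. When the unfrozen part is Jacobi-finite, we determine exactly which silting objects of the boundary, and in particular which spherical twists, can be lifted.

## 1. Introduction

### 1.1 Setting

Let $k$ be any field. Paths are composed like maps, $\mathfrak m$ is the arrow ideal, brackets are graded commutators, and $(-)^\vee$ is the $k$-dual. An *ice quiver with potential* $(Q,F,W)$ consists of a finite quiver $Q$, a frozen subquiver $F$, and a possibly infinite combination $W$ of cycles of length at least 2. Loops and 2-cycles are allowed.

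The *relative Ginzburg algebra* $\Gamma$ is the completed graded path algebra on the arrows of $Q$, a reverse arrow $a^*$ of degree $-1$ for each unfrozen arrow $a$, and a loop $t_i$ of degree $-2$ at each unfrozen vertex. Its differential is
$$da=0,\qquad da^*=\partial_aW,\qquad dt_i=e_i\sum_{a\notin F_1}[a,a^*]e_i .$$
The *derived preprojective algebra* $\Pi$ is the completed graded path algebra on the arrows $a\in F_1$, reverse arrows $\tilde a$ of degree $0$, and loops $r_i$ ($i\in F_0$) of degree $-1$, with $dr_i=e_i\sum[a,\tilde a]e_i$. The *Ginzburg morphism* $G:\Pi\to\Gamma$ is given by
$$a\mapsto a,\qquad \tilde a\mapsto-\partial_aW,\qquad r_i\mapsto e_i\sum_{a\notin F_1}[a,a^*]e_i .$$
Put $J=H^0\Gamma$, $P_i=e_i\Gamma$, $e=\sum_{i\in F_0}e_i$ and $G^*=-\otimes^L_\Pi e\Gamma$. Simple modules are denoted $S_i$. A *frozen source* is a source of $F$ at which no unfrozen arrow starts. Frozen sinks are defined dually.

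An object $T$ is *presilting* if $\operatorname{Hom}(T,T[n])=0$ for $n>0$. It is *silting* if it also generates the perfect derived category as a thick subcategory.

### 1.2 Known results

* For $F=\emptyset$, Keller–Yang [KY] lifted the mutation of Derksen–Weyman–Zelevinsky [DWZ] to a derived equivalence. Oppermann's version [O] allows 2-cycles, but no loop at the mutated vertex.
* Wu [W1] lifted Pressland's mutation [P] at an unfrozen vertex to an equivalence compatible with $G^*$. He also showed that mutation at a frozen source or sink lifts the spherical twist $\mathsf t_v^{\mp1}$ of $\mathcal D(\Pi)$ along $S_v$. In both cases no loop or 2-cycle may pass through the vertex. Keller–Wu [KW] work under the same hypotheses.
* Changes of the boundary have been treated in particular families: triples of flags [KML] and positroids [W2].
* In characteristic $0$, Van den Bergh [VdB] and Keller–Liu [KL] characterize Ginzburg algebras and Ginzburg morphisms by Calabi–Yau structures. Together with Morita invariance of these structures, this offers another route to the existence statement of Theorem A in characteristic $0$. It gives no mutation rule and does not apply in positive characteristic. We do not use it.

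### 1.3 New results

Let $T=\bigoplus_{j\in Q'_0}T_j\in\operatorname{per}\Gamma$ and $N=\bigoplus_{j\in F'_0}N_j\in\operatorname{per}\Pi$ be basic silting objects, decomposed into indecomposables, with $F'_0\subseteq Q'_0$. Call $(N,T)$ *compatible* if $G^*N_j\cong T_j$ for all $j\in F'_0$.

A *realization* of $(N,T)$ is an ice quiver with potential $(Q',F',W')$, with Ginzburg morphism $G':\Pi'\to\Gamma'$, together with equivalences $\Phi:\mathcal D(\Gamma')\to\mathcal D(\Gamma)$ and $\Phi_\partial:\mathcal D(\Pi')\to\mathcal D(\Pi)$ given by dg bimodules, such that
$$\Phi(e_j\Gamma')\cong T_j,\qquad \Phi_\partial(e_j\Pi')\cong N_j,\qquad \Phi\circ G'^*\cong G^*\circ\Phi_\partial .$$
These equivalences automatically restrict to the perfect and the perfectly valued derived categories.

**Theorem A.** *A pair $(N,T)$ has a realization if and only if it is compatible. The realization can be chosen reduced: $W'\in\mathfrak m^3$, and every term of $W'$ contains an unfrozen arrow.*

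There is no assumption on $k$ or on $(Q,F,W)$, and $T$ need not be reachable by mutations. The potential is computed from the supertrace (4.5).

**Theorem B (mutation rules).**

1. *Let $I$ be any set of unfrozen vertices and $e'=1-\sum_{i\in I}e_i$. Suppose that the left silting mutation $T$ of $\Gamma$ at $I$ exists, that is, $e'J$ is finitely generated over $e'Je'$. This holds whenever $J/\overline{Je'J}$ is finite-dimensional. Then $(\Pi,T)$ has a realization with $F'=F$, $\Phi_\partial=\mathrm{id}$ and*
$$W'=\operatorname{tr}W(a^{(0)})-\operatorname{tr}W(a^{(1)})-\sum_{a\notin F_1}\operatorname{tr}\big(a^*(\delta a^{(0)}-a^{(1)}\delta)\big).\tag{1.1}$$
*The matrices $a^{(0)},a^{(1)},a^*,\delta$ have entries affine-linear in the arrows of $Q'$. They and $Q'$ are obtained by linear algebra in §6.*
2. *Let $v$ be unfrozen or a frozen source. Suppose that there is no loop at $v$ and that no quadratic term of $W$ passes through $v$. Then the usual pre-mutation at $v$ realizes the left mutation of $\Gamma$ at $v$, with $N=\Pi$ or $N=\mathsf t_v^{-1}\Pi$ respectively. Here $v$ may lie on 2-cycles.*

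Part 2 recovers the equivalences in Wu's two main theorems.

Say that a basic silting object $N\in\operatorname{per}\Pi$ *lifts* if some pair $(N,T)$ has a realization. Say that a product $\mathsf t$ of spherical twists and their inverses lifts if $\mathsf t\Pi$ does. In that case $\Phi_\partial=\mathsf t\circ\mathrm{can}$, where $\mathrm{can}$ sends $e_j\Pi'$ to $e_j\Pi$ and so comes from a zigzag of quasi-isomorphisms. This is the form of Wu's commutative square.

**Theorem C (lifting).** *In parts 1 and 2, assume that $J/\overline{JeJ}$ is finite-dimensional.*

1. *$N$ lifts if and only if $G^*N$ is presilting and each $G^*N_j$ is indecomposable.*
2. *Let $v$ be any frozen vertex at which $F$ has no loop, and put $e''=e-e_v$. Then $\mathsf t_v^{-1}$ lifts if and only if the elements $G(h)$, with $h$ running through the degree $0$ arrows of $\Pi$ starting at $v$, minimally generate the left $e''Je''$-module $e''Je_v$.*
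3. *If $W\in\mathfrak m^3$ and $Q$ has no loop at the frozen vertex $v$, then $\mathsf t_v^{-1}$ has a lift with $T_j=P_j$ for all $j\ne v$ if and only if $v$ is a frozen source.*

The criterion in part 2 involves only the map $H^0\Pi\to eJe$ to the boundary algebra. Part 3 shows that going beyond frozen sources requires changing other summands as well, which Theorem A permits.

**Method.** We use Koszul duality in the form of a universal deformation, as in [Se]. The supertrace is a Chern–Simons functional, an idea found in [La, KS]. The identities (4.6) are explicit versions of the cyclic cocycle equations of [VdB, KL]. The proof never divides by an integer.

## 2. Preliminaries

### 2.1 Dg quiver algebras

A *dg quiver algebra* is the completed path algebra $\Lambda$ of a finite quiver graded in degrees $\le0$, with a continuous differential that kills the vertex algebra $R$ and preserves $\mathfrak m$. Its *linear part* is the complex $V=\mathfrak m/\mathfrak m^2$, identified with the span of the arrows. Morphisms are continuous and preserve $\mathfrak m$. We use three standard facts.

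**(Q1)** An $R$-algebra morphism that is an isomorphism (resp. a quasi-isomorphism) on linear parts is an isomorphism (resp. a quasi-isomorphism). To see this, filter by powers of $\mathfrak m$.

**(Q2)** Let $y$ run through a homogeneous basis of a complement of the cocycles in $V$. The elements $y,dy$ extend to a system of free generators. By (Q1), dividing by the closed ideal they generate is a quasi-isomorphism onto a dg quiver algebra with $d\mathfrak m\subseteq\mathfrak m^2$. We call this the *minimal model*.

**(Q3)** Let $X$ be a bounded above dg module that is an inverse limit of a tower of finite-dimensional nilpotent dg modules. If $X\otimes^L_\Lambda R=0$, then $X$ is acyclic. Indeed, a nonzero top cohomology would have a simple quotient $S_i$.

Perfect modules are finite twisted complexes [IY, Proposition 2.8], so (Q3) applies to them. In particular, if $X$ is perfect and $X\otimes^LR\cong S_j$, then $X\cong e_j\Lambda$: lift a generator and apply (Q3) to the cone. Endomorphism algebras of perfect modules are pseudocompact. Hence $\operatorname{per}\Lambda$ is Krull–Schmidt, with finite-dimensional residue division algebras.

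### 2.2 Extensions

Let $X,Y$ be finite-dimensional nilpotent left dg $\Lambda$-modules with zero differential. Write $\bar x$ for the action of $x$. Let $E(X,Y)^n$ be the space of tuples $\xi$ consisting of

* an $R$-linear map $\xi_\delta:X\to Y$ of degree $n+1$;
* for each arrow $x:i\to j$, a linear map $\xi_x:e_iX\to e_jY$ of degree $|x|+n$.

Extend $x\mapsto\xi_x$ to an $R$-derivation $\xi:\Lambda\to\operatorname{Hom}_k(X,Y)$ of degree $n$. Define a differential $\ell$ by
$$(\ell\xi)_\delta=0,\qquad(\ell\xi)_x=\xi(dx)-[\xi_\delta,\bar x].\tag{2.1}$$

The standard exact sequence $0\to\Lambda\otimes_RV\otimes_RX\to\Lambda\otimes_RX\to X\to0$ gives a finite cofibrant resolution of $X$. So $X$ is perfect, and applying $\operatorname{Hom}_\Lambda(-,Y)$ gives
$$H^nE(X,Y)=\operatorname{Hom}(X,Y[n+1]).\tag{2.2}$$
A cocycle $\xi$ corresponds to the extension $X\oplus zY$, where $z$ is a symbol of degree $-n$, the differential is $z\xi_\delta$, and $x$ acts by $\bar x+z\xi_x$.

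The next lemma is the usual passage from silting objects to simple-minded collections (cf. [KoY]).

**Lemma 2.1.** *Let $T=\bigoplus T_j$ be basic silting in $\operatorname{per}\Lambda$. There are finite-dimensional nilpotent left dg modules $M_j$ with zero differential, unique up to quasi-isomorphism, such that $T_i\otimes^L_\Lambda M_j\cong\delta_{ij}k$. They generate the same thick subcategory as $R$, and*
$$\operatorname{Hom}(M_j,M_i[n])=\delta_{ij}\delta_{n0}\,k\qquad(n\le0).$$

*Proof.* The functor $T\otimes^L_\Lambda-$ is an equivalence onto the derived category of left $\operatorname{REnd}(T)$-modules. It preserves and reflects finite-dimensionality of total cohomology. Let $M_j$ be the preimages of the simple $\operatorname{End}(T)$-modules. They are the simple objects in the length heart of a bounded t-structure on the perfectly valued category.

Thus the $[M_j]$ form a basis of its Grothendieck group. The $[T_j]$ form a basis of $K_0(\operatorname{per}\Lambda)$ [AI, Theorem 2.27]. The Euler pairing is unimodular, as the case $T=\Lambda$ shows. In these bases it is diagonal with entries $\dim\operatorname{End}(M_j)$, so all these entries equal $1$.

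Finally, $M_j$ is an iterated extension of $\dim H^*M_j$ shifted simple modules. By (2.2) and induction, it has a nilpotent representative of dimension $\dim H^*M_j$. This representative has zero differential. ∎

We call the $M_j$ the *dual modules* of $T$.

**Lemma 2.2.** *Let $u$ be a sum of vertex idempotents such that $\bar J=J/\overline{JuJ}$ is finite-dimensional. Then $Ju$ and $uJ$ are finitely generated over $uJu$.*

*Proof.* The space $Ju/\overline{Ju\mathfrak mu}$ is a quotient of $Ru\oplus\bigoplus_a\bar Ja$, where $a$ runs through the arrows starting at vertices of $u$. So it is finite-dimensional, and Nakayama's lemma for pseudocompact modules applies. The case of $uJ$ is symmetric. ∎

## 3. The universal deformation

Let $T=\bigoplus_{j\in Q'_0}T_j$ be basic silting over $\Lambda$. Put
$$M=\bigoplus M_j,\qquad R'=k^{Q'_0},\qquad E=E(M,M)=\bigoplus E_{ij},\qquad E_{ij}=E(M_j,M_i).$$
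All subspaces and bases below respect this decomposition, and all bilinear forms pair $E_{ij}$ only with $E_{ji}$.

By Lemma 2.1, $H^nE=0$ for $n<-1$. The space $H^{-1}E$ has as basis the elements $1_j$ whose only nonzero component is $(1_j)_\delta=\mathrm{id}_{M_j}$. Let $B\subseteq Z\subseteq E^0$ be the coboundaries and cocycles. Choose a complement $L$ of $B$ in $E^0$, and put $E^L=L\oplus E^{\ge1}$. Then
$$\bigoplus_j k1_j\oplus E^L\hookrightarrow E\quad\text{is a quasi-isomorphism.}\tag{3.1}$$

Choose a basis $(\xi^z)$ of $E^L$. To $\xi^z\in E^n_{ij}$ attach an arrow $z:j\to i$ of degree $-n$, regarded as the dual coordinate. Let $A$ be the completed path algebra on these arrows. In the matrix algebra
$$\mathcal M=\bigoplus_{i,j}e_iAe_j\otimes\operatorname{Hom}_k(M_j,M_i),$$
with the Koszul sign rule, put
$$\boldsymbol\delta=\sum_zz\otimes\xi^z_\delta,\qquad\mathbf x=1\otimes\bar x+\sum_zz\otimes\xi^z_x .$$
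Since $M$ is nilpotent, $x\mapsto\mathbf x$ extends to a continuous algebra map $\rho:\Lambda\to\mathcal M$. Define a derivation $d$ of $A$, acting on $\mathcal M$ through the coefficients, by
$$d\boldsymbol\delta=-\boldsymbol\delta^2,\qquad d\mathbf x=\rho(dx)-[\boldsymbol\delta,\mathbf x].\tag{3.2}$$

To see that this is well defined, first carry out the construction with $E$ in place of $E^L$. There, (3.2) prescribes each $dz$ freely. The algebra $A$ is the quotient by the arrows of positive degree and by the linear forms on $E^0$ vanishing on $L$. Their differentials have positive degree, so they generate a $d$-stable ideal.

Next, $d^2\boldsymbol\delta=0$ by the first equation. The derivation $\nabla=d+[\boldsymbol\delta,-]$ satisfies $\nabla^2=d^2$ and $\nabla\rho=\rho d$, so $d^2\mathbf x=0$. Thus $A$ is a dg quiver algebra. By (2.1), its linear part is the transpose of $(E^L,\ell)$.

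The module $\mathbf M=\bigoplus_jM_j\otimes e_jA$, with differential $1\otimes d+\boldsymbol\delta$, is a dg $\Lambda$-$A$-bimodule. It is a finite twisted complex over $A$, and $\operatorname{End}_A(\mathbf M)=(\mathcal M,\nabla)$.

**Proposition 3.1.** *The functor $\Psi=-\otimes^L_\Lambda\mathbf M:\mathcal D(\Lambda)\to\mathcal D(A)$ is an equivalence, and $\Psi T_j\cong e_jA$.*

*Proof.* On left modules, $\mathsf U=\mathbf M\otimes_A-$ has the left adjoint $\mathsf V=\operatorname{Hom}_A(\mathbf M,A)\otimes^L_\Lambda-$. We have $\mathsf UR'=M$.

Over $A$, the complex $E(R',R')$ is $\bigoplus k1_j\oplus E^L$. By the formulas for $\boldsymbol\delta$ and $\mathbf x$, the functor $\mathsf U$ sends the extension of simples defined by a cocycle $\xi\in E^L$ to the extension defined by the same $\xi\in E$. By (2.2) and (3.1), it induces a bijection $\operatorname{Hom}^*(R',R')\to\operatorname{Hom}^*(M,M)$.

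The cone of the counit $\mathsf{VU}R'\to R'$ is therefore a perfect module killed by $\operatorname{Hom}^*(-,R')$. It vanishes by (Q3). Hence the unit $M\to\mathsf{UV}M$ is invertible. This unit is $\rho\otimes^L_\Lambda M$. So $\operatorname{cone}(\rho)\otimes^LM=0$, and then $\operatorname{cone}(\rho)\otimes^LR=0$. By (Q3), $\rho$ is a quasi-isomorphism, so $\Psi$ is fully faithful.

Finally, $\Psi T_j$ is perfect and $\Psi T_j\otimes_A^LR'=T_j\otimes_\Lambda^LM\cong S_j$. Hence $\Psi T_j\cong e_jA$, and $\Psi$ is an equivalence. ∎

## 4. Duality and the supertrace

Fix a compatible pair $(N,T)$.

### 4.1 A strict model

Let $\Gamma^+$ be the dg quiver algebra generated by the arrows of $Q$ and of $\Pi$, by $a^*$ for *all* $a\in Q_1$, and by $t_i$ for *all* $i\in Q_0$. Put $t=\sum t_i$ and $r=\sum r_i$, and put $\tilde a=0$ for unfrozen $a$. The differential extends that of $\Pi$ by
$$da^*=\partial_aW+\tilde a,\qquad dt=\sum_a[a,a^*]-r .$$
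The inclusion $\Gamma\subseteq\Gamma^+$ is a quasi-isomorphism by (Q1). It has a retraction that kills the frozen $a^*$ and $t_i$ and restricts to $G$ on $\Pi$. So we may replace $G$ by the inclusion $\Pi\subseteq\Gamma^+$.

Let $M_j$ be the dual modules of $T$ over $\Gamma^+$. Compatibility gives $N_i\otimes^L_\Pi eM_j\cong\delta_{ij}k$. Hence $eM_j=0$ for $j\notin F'_0$, and the remaining $eM_j$ are the dual modules of $N$.

Let $E$, $E_\Gamma$ and $E_\partial$ be the complexes of §2.2 for $M$ over $\Gamma^+$, for $M$ over $\Gamma$, and for $eM$ over $\Pi$. Forgetting components gives a surjective quasi-isomorphism $E\to E_\Gamma$ and an exact sequence
$$0\to K\to E\xrightarrow{\,p\,}E_\partial\to0.$$
The map $H^{-1}p$ is onto. Therefore
$$H^{\le-2}K=0,\qquad H^{-1}K=\bigoplus_{j\notin F'_0}k1_j,\qquad H^0K=\ker H^0p.\tag{4.1}$$

Use the subscript $\partial$ for the constructions of §3 applied to $(\Pi,N)$. Since $p(B)=B_\partial$, for any choice of $L_\partial$ we can choose $L$ with $p(L)\subseteq L_\partial$, and we always do so. The transpose of $p$ then defines an algebra map $f:A_\partial\to A$. It sends the universal matrices to the universal matrices, so it is a dg map, and $\mathbf M_\partial\otimes_{A_\partial}f(1)A\cong e\mathbf M$ as bimodules. Consequently
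$$\Psi\circ G^*\cong f^*\circ\Psi_\partial.\tag{4.2}$$
It remains to identify $f$ with a Ginzburg morphism.

### 4.2 Duality

Let $\operatorname{str}$ denote the supertrace. Inside it, terms involving $a$ are summed over $a\in Q_1$. For $\xi\in E^n$, $\zeta\in E^{n+1}$, $\eta\in E^{-n}$ and $\varepsilon=(-1)^n$, define
$$\langle\zeta,\eta\rangle=\operatorname{str}(\zeta_{a^*}\eta_a+\zeta_\delta\eta_t-\varepsilon\zeta_a\eta_{a^*}-\varepsilon\zeta_t\eta_\delta),$$
$$\gamma(\xi,\eta)=\operatorname{str}(\xi_{\tilde a}\eta_a+\varepsilon\xi_r\eta_\delta),\qquad\omega(\xi,\eta)=\gamma(\xi,\eta)-\varepsilon\gamma(\eta,\xi).$$
The pairing $\langle\,,\rangle$ is symmetric. Comparing components shows that it induces a perfect pairing of $K$ with $E_\Gamma$. The forms $\gamma$ and $\omega$ factor through $E_\partial$, on which $\omega$ is perfect.

**Lemma 4.1.** *There is a bilinear form $\sigma$ such that*
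$$\langle\ell\xi,\eta\rangle=\gamma(\xi,\eta)+\sigma(\xi,\eta)+\varepsilon\sigma(\eta,\xi).\tag{4.3}$$
*Consequently*
$$\langle\ell\xi,\eta\rangle-\varepsilon\langle\xi,\ell\eta\rangle=\omega(\xi,\eta),\tag{4.4}$$
*and the pairings give $H^nE\cong(H^{1-n}K)^\vee$, $H^nE_\partial\cong(H^{-n}E_\partial)^\vee$ and $Z_\partial=B_\partial^\perp$.*

*Proof.* By (2.1), the difference $\langle\ell\xi,\eta\rangle-\gamma(\xi,\eta)$ is the supertrace of
$$\big(\xi(\partial_aW)-[\xi_\delta,\bar a^*]\big)\eta_a+\varepsilon[\xi_\delta,\bar a]\eta_{a^*}-\varepsilon\big([\xi_a,\bar a^*]+[\bar a,\xi_{a^*}]-[\xi_\delta,\bar t]\big)\eta_\delta .$$
Define $\sigma_W$ linearly in $W$ by
$$\sigma_{a_1\cdots a_m}(\xi,\eta)=\sum_{i<j}\operatorname{str}(\bar a_1\cdots\xi_{a_i}\cdots\eta_{a_j}\cdots\bar a_m).$$
Cyclicity of the supertrace gives (4.3) with
$$\sigma(\xi,\eta)=\sigma_W(\xi,\eta)+\operatorname{str}\big(-[\xi_\delta,\bar a^*]\eta_a+\varepsilon[\xi_\delta,\bar a]\eta_{a^*}-\varepsilon\,\bar t\,\xi_\delta\eta_\delta\big).$$
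Antisymmetrizing gives (4.4). Since $\omega(K,-)=0$, the pairing of $K$ with $E_\Gamma$ is compatible with the differentials. Also, (4.4) gives $\omega(\ell\xi,\eta')=\pm\omega(\xi,\ell\eta')$ for $\eta'\in E^{-n-1}$. The dualities follow. ∎

### 4.3 Three identities

For a dg quiver algebra $A$, let $\Omega(A)=\bigoplus_xe_iAe_j\,Dx$, summed over the arrows $x:i\to j$ of degree $0$. For a path $q=x_1\cdots x_m$ in $A^0$ and an element $u\in A$ in the opposite direction, put
$$u\,Dq=\sum_ix_{i+1}\cdots x_m\,u\,x_1\cdots x_{i-1}\,Dx_i .$$
Intrinsically, $\Omega(A)$ is the tensor product over $(A^0)^e$ of $A$ with the continuous noncommutative 1-forms of $A^0$. So it is functorial and independent of the choice of generators.

Put $d(u\,Dx)=du\,Dx$ and $b(u\,Dx)=[x,u]$. Then $b(u\,Dq)=[q,u]$. For a combination $g$ of cycles in $A^0$, we have $Dg=\sum\partial_xg\,Dx$ and $bDg=0$.

Return to the algebra $A$ of §4.1, and put $\operatorname{str}(u\otimes\varphi)=u\operatorname{str}\varphi$. For each universal matrix $\mathbf x$, including $\boldsymbol\delta$, let $x_0$ and $x_1$ be its parts with coefficients of degree $0$ and $-1$. Define
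$$\boxed{\ \mathcal S=\operatorname{str}\big(W(a_0)-a_0^*[\delta_0,a_0]-t_0\delta_0^2\big)\in A^0\ }\tag{4.5}$$
and
$$\lambda=\operatorname{str}(a_1^*Da_0-a_1Da_0^*-t_1D\delta_0+\delta_1Dt_0),\qquad\tau=\operatorname{str}\mathbf t,$$
$$\theta=\operatorname{str}(\tilde a_0Da_0+r_0D\delta_0),\qquad\varrho=\operatorname{str}\mathbf r .$$
The elements $\theta$ and $\varrho$ are defined over $A_\partial$. We use the same names for elements over $A_\partial$ and their images under $f$. Write $\tau_j=e_j\tau e_j$ and $\varrho_j=e_j\varrho e_j$. In coordinates,
$$\lambda=\sum_{|y|=-1,\ |z|=0}\langle\xi^y,\xi^z\rangle\,y\,Dz,\qquad\tau_j=\langle1_j,-\rangle,\qquad\varrho_j=-\omega(-,1_j).$$

**Lemma 4.2.** *The following hold, the first already in $A_\partial$:*
$$d\varrho=b\theta,\qquad d\lambda=D\mathcal S+\theta,\qquad d\tau=b\lambda-\varrho.\tag{4.6}$$

*Proof.* Equation (3.2) gives
$$d\delta_1=-\delta_0^2,\qquad da_1=-[\delta_0,a_0],$$
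$$da_1^*=\partial_aW(a_0)+\tilde a_0-[\delta_0,a_0^*],\qquad dt_1=\sum_a[a_0,a_0^*]-r_0-[\delta_0,t_0].$$
By the Leibniz rule and cyclicity,
$$D\mathcal S=\operatorname{str}\Big(\big(\partial_aW(a_0)-[\delta_0,a_0^*]\big)Da_0+[\delta_0,a_0]Da_0^*-\big([a_0,a_0^*]-[\delta_0,t_0]\big)D\delta_0-\delta_0^2Dt_0\Big).$$
Comparing these formulas gives the second identity.

If $Y$ has coefficients of degree $0$, then $b\operatorname{str}(X\,DY)=-\operatorname{str}[X,Y]$. Hence
$$b\theta=\operatorname{str}([a_0,\tilde a_0]-[\delta_0,r_0]),$$
$$b\lambda=\operatorname{str}([a_0,a_1^*]+[a_1,a_0^*]-[\delta_0,t_1]-[\delta_1,t_0]).$$
Only maps $M\to M$ of degree $0$ contribute to a supertrace. So by (3.2), these expressions are $\operatorname{str}d\mathbf r$ and $\operatorname{str}(d\mathbf t+\mathbf r)$. ∎

### 4.4 Recognizing the Ginzburg morphism

A *boundary presentation* is a quiver $F'$ on $F'_0$ whose arrows $c$ and reverse arrows $\tilde c$ are linear forms on $L_\partial$, subject to two conditions:

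* the $c$ and $\tilde c$ together restrict to a basis of $(L_\partial\cap Z_\partial)^\vee$;
* $\theta=\sum_c\tilde c\,Dc+Dg$ for some combination $g$ of cycles in $A_\partial^0$.

**Lemma 4.3.** *Suppose given a boundary presentation and a quasi-isomorphism $\pi:A\to C$ of dg quiver algebras over $R'$. Let $Q'$ consist of some degree $0$ arrows of $C$, including the $\pi f(c)$ as distinct arrows. Assume that*
$$W':=\pi(\mathcal S+g)\in\widehat{kQ'},\qquad\pi\lambda=\sum_{x\in Q'_1}\lambda_x\,Dx,$$
*where constant terms of $W'$ are dropped. Then $x\mapsto x$, $x^*\mapsto\lambda_x$, $t_j\mapsto\pi\tau_j$ defines a dg map $\phi:\Gamma'\to C$. If $\phi$ is a quasi-isomorphism, then $(Q',F',W')$ realizes $(N,T)$.*

*Proof.* By (4.6), $d\varrho=\sum[c,\tilde c]$. So $r_j\mapsto\varrho_j$ defines a dg map $\phi_\partial:\Pi'\to A_\partial$. We check that the transpose of its linear part is a quasi-isomorphism. In degree $0$ this is part of the hypothesis. By Lemma 4.1, the $\varrho_j$ form a basis of $(H^1E_\partial)^\vee$, and $H^{\ge2}E_\partial=0$. So $\phi_\partial$ is a quasi-isomorphism by (Q1).

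Put $\tilde x=0$ for $x\notin F'_1$. The other two identities of (4.6) become
$$d\lambda_x=\partial_xW'+\pi f(\tilde x),\qquad d\pi\tau=\sum_x[x,\lambda_x]-\pi\varrho .$$
In particular, $W'$ has no linear terms. These are the defining equations of $\Gamma'^+$. So $\phi$ is the restriction of a dg map $\phi^+:\Gamma'^+\to C$ that equals $\pi f\phi_\partial$ on $\Pi'$.

If $\phi$ is a quasi-isomorphism, so is $\phi^+$. Put $\Phi=\Psi^{-1}(\pi^*)^{-1}(\phi^+)^*$ and $\Phi_\partial=\Psi_\partial^{-1}\phi_\partial^*$. Proposition 3.1 and (4.2) show that this is a realization. ∎

## 5. Proof of Theorem A

A pair with a realization is clearly compatible. Conversely, let $(N,T)$ be compatible.

**Step 1. The subspace $Y=p(Z)$ is Lagrangian in $(E^0_\partial,\omega)$.**

It contains $B_\partial$, and it is isotropic by (4.4). Let $\eta\in E^0$ with $p\eta\in Y^\perp$. Then $p\eta\in B_\partial^\perp=Z_\partial$, so $\ell\eta$ is a cocycle of $K$. By (4.4), $\langle Z,\ell\eta\rangle=0$. By Lemma 4.1, $\ell\eta=\ell\kappa$ for some $\kappa\in K^0$. Thus $p\eta=p(\eta-\kappa)\in Y$.

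**Step 2. A boundary presentation.**

Write $\equiv$ for equality of bilinear forms modulo forms of the shape $\chi(\xi,\eta)+\chi(\eta,\xi)$. Applying (4.3) to a section $Y\to Z$ of $p$ gives $\gamma\equiv0$ on $Y$.

Choose a complement $Y''$ of $Y$. By Step 1, there is a linear map $\psi:Y''\to Y$ with $\omega(\xi,\psi\eta)=-\gamma(\xi,\eta)$ for $\xi,\eta\in Y''$. Then
$$\gamma(\xi+\psi\xi,\eta+\psi\eta)\equiv\gamma(\xi,\eta)+\gamma(\xi,\psi\eta)-\gamma(\psi\eta,\xi)=0 .$$
So $\gamma\equiv0$ on the complement $Y'=(1+\psi)Y''$ as well. Decomposing along $Y\oplus Y'$, we obtain
$$\gamma(\xi,\eta)\equiv\gamma(\xi_{Y'},\eta_Y)-\gamma(\eta_Y,\xi_{Y'})=\omega(\xi,\eta_Y).\tag{5.1}$$

Write $Y=B_\partial\oplus Y_1$ and take $L_\partial=Y_1\oplus Y'$. Choose a basis $(\eta^c)$ of $Y_1$. Let $c$ be the dual coordinates, extended by zero on $Y'$, and put $\tilde c=\omega(-,\eta^c)$. We have $L_\partial\cap Z_\partial=Y_1\oplus(Y'\cap B_\partial^\perp)$, and $\omega$ identifies the second summand with $Y_1^\vee$. So the $c,\tilde c$ restrict to a basis of $(L_\partial\cap Z_\partial)^\vee$.

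By definition, $\theta$ is $\sum\gamma(\xi^z,\xi^{z'})\,z\,Dz'$ plus $D$ of a linear combination of loops. A form $\chi(\xi,\eta)+\chi(\eta,\xi)$ contributes $D\sum\chi(\xi^z,\xi^{z'})zz'$ to such a sum. So (5.1) gives $\theta=\sum\tilde c\,Dc+Dg$, with $g$ of length at most $2$.

**Step 3. The minimal model is a relative Ginzburg algebra.**

Choose $L$ as in §4.1, and let $\pi:A\to C$ be the minimal model. The arrows of $C$ of degree $-n$ are dual to $H^nE$, for $n\ge0$. Here $H^0E=L\cap Z$.

The map $p:L\cap Z\to Y_1$ is onto, because $Z=B\oplus(L\cap Z)$ and $p(B)=B_\partial$. So the $\pi f(c)$ have linearly independent linear parts. Extend them to a system $Q'_1$ of free generators of $C^0$, and let $(\xi^x)$ be the dual basis of $L\cap Z$. Lemma 4.3 now gives a dg map $\phi:\Gamma'\to C$.

By (4.1), the $\xi^x$ with $x\notin F'_1$ form a basis of $H^0K$. The linear part of $\lambda_x$ is $\langle-,\xi^x\rangle$. Hence Lemma 4.1 and (4.1) show that:

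* the linear parts of the $\lambda_x$, for $x\notin F'_1$, form a basis of $(H^1E)^\vee$;
* the $\tau_j$, for $j\notin F'_0$, form a basis of $(H^2E)^\vee$;
* $H^nE=0$ for $n\ge3$.

So $\phi$ is an isomorphism by (Q1), and $W'=\pi(\mathcal S+g)$ gives a realization.

**Step 4. Reducedness.**

We have $d\lambda_x\in\mathfrak m^2$ by minimality. Also $\pi f(\tilde c)\in\mathfrak m^2$, since $\tilde c$ vanishes on $Y_1$. So the quadratic part of $W'$ has zero cyclic derivatives. It can be nonzero only in characteristic $2$, and dropping it does not change $G'$.

Finally, let $W_F$ be the sum of the terms of $W'$ that contain only frozen arrows. Dropping $W_F$ leaves $\Gamma'$ unchanged. It composes $G'$ with the automorphism $\tilde c\mapsto\tilde c+\partial_cW_F$ of $\Pi'$, which we absorb into $\Phi_\partial$. ∎

Taking $F=\emptyset$ gives the following.

**Corollary 5.1.** *Over any field, the derived endomorphism algebra of a basic silting object over a complete Ginzburg algebra is quasi-isomorphic to a complete Ginzburg algebra.*

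## 6. Closed formulas

For the mutations in Theorem B, neither $g$ nor the minimal model is needed. Let $E_F$ be the complex of §2.2 for $eM$ over $\widehat{kF}$.

**Proposition 6.1.** *Suppose that $E_F^{\ge1}=0$ and that all $\tilde a$ and $r_i$ act by zero on $M$. Choose complements $L_\Gamma\subseteq E_\Gamma^0$ and $L_F\subseteq E_F^0$ of the coboundaries, with $L_\Gamma$ mapping onto $L_F$. Let $F'_1$ be a basis of $L_F^\vee$, and extend it to a basis $Q'_1$ of $L_\Gamma^\vee$. Then $(Q',F',\mathcal S)$ realizes $(N,T)$.*

*The hypotheses hold whenever $N=\Pi$. In that case one can take $F'=F$ and $\Phi_\partial=\mathrm{id}$.*

*Proof.* We have $E_\partial=E_F\oplus E'$ as complexes, where $E'$ consists of the components $\tilde a,r$. The form $\omega$ makes $E'^n$ dual to $E_F^{-n}$, so $E'^{<0}=0$. The frozen components $a^*,t_i$ of $E^n$ are dual to $E_F^{1-n}$, so they vanish for $n\le0$.

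Thus $E^0=E_\Gamma^0\oplus E'^0$ and $B\subseteq E_\Gamma^0$. Take $L=L_\Gamma\oplus E'^0$ and $L_\partial=L_F\oplus E'^0$.

Let $(\eta^c)$ be the basis of $L_F$ dual to $F'_1$, and put $\tilde c=\gamma(-,\eta^c)$. Then $\theta=\sum\tilde c\,Dc$. The cocycles in $E'^0$ form the annihilator of $\ell E_F^{-1}$, which is $L_F^\vee$. So we have a boundary presentation with $g=0$. The element $\mathcal S$ and the differentials occurring in $\lambda$ involve only coordinates on $L_\Gamma$. Hence Lemma 4.3 applies with $\pi=\mathrm{id}$.

Put $L_0=\ker(L_\Gamma\to L_F)$. Then $K^0=L_0\oplus(B\cap K^0)$, and $B\cap K^0=\ell K^{-1}$ by (4.1). By duality, $\langle\,,\rangle$ identifies the cocycles in $E^1_\Gamma$ with $L_0^\vee$.

The transpose of the linear part of $\phi$ is the quasi-isomorphism $E^L\to L_\Gamma\oplus E_\Gamma^{\ge1}$, followed by a map to the complex
$$L_\Gamma\longrightarrow L_0^\vee\xrightarrow{\ 0\ }k^{Q'_0\setminus F'_0}.$$
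This last map is the identity in degree $0$ and is bijective on cocycles of degree $1$. In degrees $\ge2$ it is bijective on cohomology, as in Step 3 above. So $\phi$ is a quasi-isomorphism.

If $N=\Pi$, then $eM_j=S_j$ for $j\in F_0$, and the hypotheses hold. In the obvious bases, $A_\partial=\Pi$, $\mathbf M_\partial=\Pi$ and $\phi_\partial=\mathrm{id}$. ∎

### Proof of Theorem B(1)

The sufficient condition is Lemma 2.2. We have $T_j=P_j$ for $j\notin I$. For $i\in I$, the object $T_i$ is the cone of the minimal left $\operatorname{add}(e'\Gamma)$-approximation of $P_i$. The components of this approximation minimally generate $e'Je_i$. The object $T$ is silting by [AI, Theorem 2.31]. Its dual modules are
$$M_i=S_i[-1]\quad(i\in I),\qquad M_j=(S_j\otimes_{e'Je'}e'J)^\vee\quad(j\notin I).$$
Indeed, the approximation becomes invertible after tensoring with $M_j$ for $j\notin I$, precisely because its components are minimal generators. The other conditions are immediate.

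So $M=M^0\oplus M^1$ lies in degrees $0$ and $1$. An element of $E^0_\Gamma$ consists of a perturbation of each arrow on $M^0$ and on $M^1$, an $R$-linear map $\delta:M^0\to M^1$, and maps $a^*:M^1\to M^0$ for the unfrozen arrows $a$.

The arrows of $Q'$ are the coordinates on a complement $L_\Gamma$ of $\ell E_\Gamma^{-1}$. Let $a^{(0)},a^{(1)},\delta,a^*$ be the universal matrices on $L_\Gamma$. Then $t_0=0$ for degree reasons, and (4.5) becomes (1.1). Apply Proposition 6.1. ∎

### Proof of Theorem B(2)

Let $\alpha$ run through the arrows ending at $v$, and $\beta$ through those starting at $v$. The $\beta$ form the minimal left approximation of $P_v$ by the other $P_j$. If $v$ is a frozen source, its cone is $G^*\mathsf t_v^{-1}(e_v\Pi)$, by (7.1) below.

The dual modules are as follows. First, $M_v=S_v[-1]$. For $j\ne v$, the module $M_j$ has $k$ at $j$, and one copy of $k$ at $v$ for each $\beta:v\to j$. Each $\beta$ acts by the corresponding projection, and all other arrows act by zero. Every $\partial_aW$ acts by zero, since it has no linear term $\beta$. Also $E_F^{\ge1}=0$, since no frozen arrow ends at $v$. So Proposition 6.1 applies.

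The coordinates on $E^0_\Gamma$ are:

* the arrows not incident with $v$;
* the entries $[\beta\alpha]$ of $\xi_\alpha$;
* the entries $\beta^\star$ of $\xi_\delta$;
* the scalars $\alpha^\star=-\xi_{\alpha^*}$;
* the entries of the $\xi_\beta$.

Let $\xi\in E_\Gamma^{-1}$. Then $(\ell\xi)_{\alpha^*}=\xi(\partial_\alpha W)=0$, since $\partial_\alpha W\in\mathfrak m^2$ and there is no loop at $v$. So the only nonzero components of $\ell\xi$ are $(\ell\xi)_\beta=-[\xi_\delta,\bar\beta]$. These take all values, because the $\bar\beta$ together form an isomorphism.

We may therefore take $L_\Gamma=\{\xi_\beta=0\}$, and similarly for $L_F$. Then
$$\mathcal S=[W]+\sum_{\alpha,\beta}[\beta\alpha]\alpha^\star\beta^\star,$$
where $[W]$ is obtained from $W$ by replacing each $\beta\alpha$ with $[\beta\alpha]$. The frozen arrows are the old ones, with $\beta$ replaced by $\beta^\star$ if $v$ is frozen. This is the pre-mutation of [DWZ, P, W1]. ∎

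**Example 6.2 (a loop).** Let $Q$ be $1\xrightarrow{\alpha}v\xrightarrow{\beta}2$ with a loop $x$ at $v$. Freeze the vertices $1$ and $2$, let $W=x^3$, and assume $\operatorname{char}k\ne3$. Then $T_v$ is the cone of $(\beta,\beta x):P_v\to P_2^2$, and $e_vM^0=k^2$. One choice of $L_\Gamma$ gives $x^{(1)}=y$, $\beta^{(0)}=(1\ \ 0)$, $\delta=(q_0\ \ q_1)$, $\alpha^*=u$ and
$$x^{(0)}=\begin{pmatrix}0&1\\z_0&z_1\end{pmatrix},\qquad\alpha^{(0)}=\begin{pmatrix}m_0\\m_1\end{pmatrix},\qquad x^*=\begin{pmatrix}0\\w\end{pmatrix}.$$
Formula (1.1) reads
$$W'=3z_0z_1+z_1^3-y^3-u(q_0m_0+q_1m_1)-w(q_0+q_1z_1-yq_1).$$
Splitting off the trivial terms $(3z_0+z_1^2-wq_1)z_1$ and $-(w+m_0u)(q_0-yq_1)$ leaves
$$-y^3-uq_1m_1-uyq_1m_0 .$$
This is the superpotential of Kutasov's duality [Ku].

## 7. Proof of Theorem C

We use silting reduction [IY, Theorem 3.7] in the following form. Let $U\in\operatorname{per}\Gamma$ be presilting, and assume:

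> **(P)** Every perfect $X$ with $\operatorname{Hom}(U,X[>0])=0$ has a right $\operatorname{add}U$-approximation. Every perfect $X$ with $\operatorname{Hom}(X,U[>0])=0$ has a left $\operatorname{add}U$-approximation.

Then silting subcategories of $\operatorname{per}\Gamma$ containing $U$ correspond bijectively to silting subcategories of $\operatorname{per}\Gamma/\operatorname{thick}U$. The further boundedness condition of [IY] is automatic in $\operatorname{per}\Gamma$. Moreover, every silting subcategory of $\operatorname{per}\Gamma$ has an additive generator [AI, Proposition 2.20].

**Lemma 7.1.** *If $J/\overline{JeJ}$ is finite-dimensional, then every silting object $U$ of $\mathcal P=\operatorname{thick}(e\Gamma)$ satisfies (P).*

*Proof.* Let $X$ be perfect. We claim that for each $n$ there is a triangle $X'\to X\to X''\to X'[1]$ with $X'\in\mathcal P$ and $H^i(X'')e=0$ for $i>-n$.

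If $Xe$ is acyclic, take $X'=0$. Otherwise, let $m$ be maximal with $H^m(X)e\ne0$. The top cohomology of a perfect module is finitely generated over $J$. If it is killed by $e$, it is finite-dimensional and hence perfect. By descending induction, the truncation of $X$ to degrees $\le m$ is perfect.

So $H^m(X)$ is finitely generated over $J$. By Lemma 2.2, $H^m(X)e$ is finitely generated over $eJe$. Choose a map $(e\Gamma)^s[-m]\to X$ that is onto on $H^m(-)e$. Passing to its cone lowers $m$. Iterating, and using the octahedral axiom, proves the claim.

For large $n$, we have $\operatorname{Hom}(U,X'[i])\cong\operatorname{Hom}(U,X[i])$ for all $i\ge0$. Suppose $\operatorname{Hom}(U,X[>0])=0$. Then $X'\in\operatorname{add}U*\operatorname{add}U[1]*\cdots$ by [IY, Proposition 2.8]. Its first factor gives a right approximation of $X'$, and hence of $X$.

The other half of (P) follows from the same argument for left modules and the duality $\operatorname{RHom}_\Gamma(-,\Gamma)$. ∎

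**Part 1.** The conditions are clearly necessary. Suppose that they hold. Then $e\Gamma$ and $G^*N$ are both silting objects of $\mathcal P$, so both satisfy (P). Silting reduction at $e\Gamma$ shows that $\operatorname{per}\Gamma/\mathcal P$ has a silting subcategory. Silting reduction at $G^*N$ then gives a basic silting object $T$ with $G^*N\in\operatorname{add}T$.

The objects $G^*N_j$ are pairwise non-isomorphic, because $G^*$ is injective on $K_0$. So $(N,T)$ is compatible, and Theorem A applies.

**Part 2.** The inverse twist $\mathsf t_v^{-1}$ fixes $e_j\Pi$ for $j\ne v$, and sends $e_v\Pi$ to the kernel of $e_v\Pi\to S_v$. By the formula for $dr_v$, this kernel is
$$\mathsf t_v^{-1}(e_v\Pi)\cong\operatorname{cone}\Big(e_v\Pi\xrightarrow{(h)}\bigoplus_{h:v\to j}e_j\Pi\Big).\tag{7.1}$$
Its image under $G^*$ is the cone $X_v$ of $c_v=(G(h)):P_v\to\bigoplus_hP_j$.

Suppose that $X_v\oplus e''\Gamma$ is presilting and $X_v$ is indecomposable. Then $\operatorname{Hom}(X_v,e''\Gamma[1])=0$, so $c_v$ is a left $\operatorname{add}(e''\Gamma)$-approximation. It is minimal, since otherwise some $P_j$ would be a proper summand of $X_v$.

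Conversely, suppose that $c_v$ is a minimal left approximation. Then $X_v\oplus e''\Gamma$ is the silting mutation of $e\Gamma$ at $P_v$ in $\mathcal P$, and $X_v$ is indecomposable.

Being a minimal left approximation is exactly the stated generation condition. Now apply part 1.

**Part 3.** Repeat this argument with $1-e_v$ in place of $e''$. By Theorem A, a lift fixing all other $P_j$ exists if and only if the $G(h)$ minimally generate $(1-e_v)Je_v$ over $(1-e_v)J(1-e_v)$.

The top of this module has as basis the arrows of $Q$ starting at $v$. The elements $G(\tilde a)$ lie in $\mathfrak m^2$ and vanish in the top. So the condition says that no frozen arrow ends at $v$ and that every arrow starting at $v$ is frozen. ∎

**Example 7.2.** Assume $\operatorname{char}k\ne3$. Take arrows $b:1\to2$, $c:2\to3$, $a:3\to1$ and a loop $x$ at $3$. Let $F$ be the arrow $b$ with its endpoints.

(i) Let $W=acb+x^3$. Then $e_1Je_1=k$, the space $e_1Je_2$ has basis $ac,\ axc$, and $G(\tilde b)=-ac$. So $\mathsf t_2^{-1}$ has no lift.

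(ii) Add an unfrozen arrow $b':1\to2$, and let $W=acb+axcb'+x^3$. Neither frozen vertex is a frozen source or sink, and the unfrozen vertex carries a loop. So the theorems of [W1] apply at no vertex. Here $J/\overline{JeJ}=k[x]/(x^2)$. The relations $axc=0$ and $3x^2=-cb'a$ show that the nonzero element $G(\tilde b)=-ac$ generates $e_1Je_2$ over $e_1Je_1$. By Theorem C, $\mathsf t_2^{-1}$ lifts.
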